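\documentclass{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}

\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\domenum}{\textsc{Dom-Enum}}
\DeclareMathOperator{\nxt}{next}

\title{A short proof of polynomial delay for minimal dominating sets in chordal bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Castelo, Defrain, and Gomes showed that the minimal dominating sets of a chordal bipartite graph can be listed with polynomial delay and space.
At each step, their algorithm solves an auxiliary enumeration problem by classifying its solutions, and then discards duplicates with a parent test.
We give a simpler proof that needs neither the auxiliary problem nor the test.
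We run Berge's classical method depth-first, adding one vertex at a time, and observe that for a suitable order of the vertices, every subtree of the search that contains no solution is a path.
The same argument covers strongly orderable graphs.

\medskip\noindent\textbf{Keywords:} algorithmic enumeration, minimal dominating sets, chordal bipartite graphs, Berge's method, polynomial delay.
\end{abstract}

\section{Introduction}

Listing the minimal transversals of a hypergraph, that is, the inclusion-wise minimal sets of vertices meeting every hyperedge, is a central problem of algorithmic enumeration.
As there may be exponentially many solutions, one asks for a running time that is polynomial in the sizes of the input and the output together, called \emph{output-polynomial} time.
A stronger guarantee is \emph{polynomial delay}: from the start until termination, the algorithm never runs for more than a polynomial in the input size without producing a new solution.

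The problem is equivalent to \domenum{}, which asks for the minimal dominating sets of a graph~\cite{KLMN14}.
It can be solved in output-quasi-polynomial time~\cite{FK96}, and a recent preprint excludes output-polynomial time under the Exponential Time Hypothesis~\cite{KKW26}.
More is possible in restricted classes.
Polynomial delay is known for chordal graphs~\cite{KLM15a} and line graphs~\cite{KLM15b}, and output-polynomial time for bipartite graphs~\cite{BDH20}.
For chordal bipartite graphs, Golovach et al.~\cite{GHK16} gave an algorithm whose delay depends polynomially on the number of solutions already found.
Castelo, Defrain, and Gomes~\cite{CDG25} then obtained polynomial delay and space, which is the main theorem of their paper.

Their proof, the only one known to us, uses the \emph{ordered generation} of Eiter, Gottlob, and Makino~\cite{EGM03} along an elimination ordering.
In that framework a partial solution may gain many vertices in one step.
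The candidate additions are the minimal transversals of an auxiliary hypergraph, and they are filtered by a parent function defined through greedy deletion.
To list the candidates, the authors of~\cite{CDG25} pass to a chain graph with red and blue vertices, bound how a candidate meets the red part, and classify the candidates into four types.

Berge's method~\cite{Ber89} is more elementary: it takes the first undominated vertex and tries each way of dominating it with one more vertex.
Its drawback is that it runs into dead ends, and on some hypergraphs it fails to be output-polynomial whatever order is chosen~\cite{Tak07}.
This suggests the following question.

\begin{question}\label{qu:berge}
Can the vertices of a chordal bipartite graph be ordered so that Berge's method, run depth-first, has polynomial delay?
\end{question}

\myparagraph{Our results and techniques.}
We answer Question~\ref{qu:berge} positively, which gives a short proof of the theorem of~\cite{CDG25} (Theorem~\ref{thm:main}).
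The key observation concerns a node of the search that leads to no solution.
We show that its only possible move is to let the first undominated vertex dominate itself (Lemma~\ref{lem:dead}).
Dead ends therefore never branch, and we can afford to explore all of them.
The only result we use without proof is the elimination ordering of chordal bipartite graphs~\cite{Ueh02,KWUA19}, which is also taken as given in~\cite{CDG25}.

The other ingredients have the following origins.
The depth-first form of Berge's method is due to Kavvadias and Stavropoulos~\cite{KS05}, and we use the formulation of Murakami and Uno~\cite{MU14}.
Grouping neighborhoods by their last vertex comes from~\cite{EGM03}, and doing so along this elimination ordering, in order to get nested neighborhoods, comes from~\cite{CDG25}.
Kant\'e et al.~\cite{KLM15b} already cut Berge's order into blocks, and proved the analogue of our Lemma~\ref{lem:safe} for line graphs.
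They then design a procedure that skips from one block to the next.
Our contribution is to show that no such procedure is needed here.

\myparagraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes the terminology and Section~\ref{sec:berge} recalls Berge's method.
The theorem is proved in Section~\ref{sec:dead}.
Section~\ref{sec:discussion} extends it to strongly orderable graphs.

\section{Preliminary notions}\label{sec:prelim}

\myparagraph{Graphs.}
Throughout, $G$ is a finite simple graph with $n\geq 1$ vertices.
We write $N(v)$ for the set of neighbors of $v$ in $G$, and $N[v]=N(v)\cup\{v\}$.

\myparagraph{Domination.}
A vertex $x$ \emph{dominates} the vertices of $N[x]$, and a set $S$ dominates whatever its elements dominate.
The set $S$ is \emph{dominating} if it dominates $V(G)$.
A vertex $w$ is a \emph{private neighbor} of $x$ with respect to $S$ if $N[w]\cap S=\{x\}$; we allow $w=x$.
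Distinct elements of $S$ have no private neighbor in common.
A dominating set is inclusion-wise minimal exactly when each of its elements has a private neighbor.

\myparagraph{Chordal bipartite graphs.}
A graph is \emph{chordal bipartite} if it is bipartite and all its induced cycles have length four.
Such a graph has a \emph{weak-simplicial elimination ordering}, in the following sense.

\begin{proposition}[\cite{Ueh02,KWUA19}]\label{prop:elim}
The vertices of a chordal bipartite graph $G$ can be numbered $v_1,\dots,v_n$ in polynomial time so that the following holds for every $i$.
In the induced subgraph $G_i=G[\{v_1,\dots,v_i\}]$, the open neighborhoods of any two neighbors of $v_i$ are comparable by inclusion.
\end{proposition}

\section{Berge's method}\label{sec:berge}

In this section $G$ is any graph and $\prec$ is any linear order on $V(G)$.
The words \emph{first}, \emph{last}, \emph{before} and \emph{after} refer to $\prec$.
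For $S\subseteq V(G)$, let $\nxt(S)$ be the first vertex not dominated by $S$.
If $S$ is dominating we put $\nxt(S)=\infty$, which comes after all vertices.

Call $S$ a \emph{partial solution} if each of its elements has a private neighbor before $\nxt(S)$.
The empty set is a partial solution, and the dominating partial solutions are exactly the minimal dominating sets.
If a partial solution $S$ is not dominating and $u=\nxt(S)$, its \emph{children} are the sets
\[
    T=S\cup\{x\},\qquad x\in N[u],
\]
such that each element of $S$ still has, with respect to $T$, a private neighbor before $u$.
Dominating sets have no children.
We include the proof of the next lemma for completeness.

\begin{lemma}[\cite{KS05,MU14}]\label{lem:tree}
Every child of a partial solution is a partial solution.
Every nonempty partial solution is a child of exactly one partial solution.
\end{lemma}

\begin{proof}
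Let $T=S\cup\{x\}$ be a child of $S$, and let $u=\nxt(S)$.
Then $u\prec\nxt(T)$.
With respect to $T$, the first private neighbor of $x$ is $u$, and every other element has one before $u$.
So $T$ is a partial solution, and $x$ is the element whose first private neighbor comes last.
In particular, $T$ determines $S$.

Conversely, let $T$ be a nonempty partial solution.
Let $x$ be the element whose first private neighbor $u$ comes last, and put $S=T\setminus\{x\}$.
The vertices not dominated by $S$ are the private neighbors of $x$ and the vertices not dominated by $T$.
Since $u\prec\nxt(T)$, we get $\nxt(S)=u$.
Each element of $S$ has a private neighbor before $u$ with respect to $T$, hence also with respect to $S$.
Thus $S$ is a partial solution and $T$ is its child.
\end{proof}

The partial solutions thus form a tree rooted at $\emptyset$, of height at most $n$, in which each node has at most $n$ children.
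The algorithm traverses this tree depth-first and outputs the dominating sets it meets.
By Lemma~\ref{lem:tree}, it lists exactly the minimal dominating sets, each of them once.
The children of a node are computed in polynomial time from their definition.
The space is polynomial, since only the nodes of the current branch and their children are stored.
It remains to bound the delay.

\section{Dead ends in chordal bipartite graphs}\label{sec:dead}

Let $G$ be chordal bipartite, and let $v_1,\dots,v_n$ be given by Proposition~\ref{prop:elim}.
We partition $V(G)$ into the possibly empty \emph{blocks}
\[
    B_i=\{u\in V(G) : v_i \text{ is the vertex of largest index in } N[u]\}.
\]
The order $\prec$ lists $B_1,\dots,B_n$ in turn.
Within $B_i$, the vertex $v_i$ comes first if it belongs to $B_i$, and the other vertices follow by nondecreasing degree.
This order is computable in polynomial time, and it has two properties.

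\begin{itemize}
    \item[(P1)] The vertex $v_i$ dominates all of $B_i$ and no vertex of an earlier block.
    \item[(P2)] If $u\in B_i$ is not the first vertex of $B_i$, then every neighbor of $u$ dominates every $w\in B_i$ with $u\prec w$.
\end{itemize}

Property (P1) holds by the definition of the blocks.
In (P2), the vertices $u$ and $w$ differ from $v_i$, so they are neighbors of $v_i$.
As $N[u]$ and $N[w]$ lie in $G_i$, Proposition~\ref{prop:elim} shows that $N(u)$ and $N(w)$ are comparable.
Since $\deg u\leq\deg w$, we have $N(u)\subseteq N(w)$, as required.

Call a partial solution \emph{live} if its subtree contains a dominating set, and \emph{dead} otherwise.
Call it \emph{safe} if, for some $0\leq k\leq n$, it dominates $B_1\cup\dots\cup B_k$ and each of its elements has a private neighbor in this union.
Note that
\begin{equation}\label{eq:safe}
    \text{if $\nxt(S)\in B_i$, then every child of $S$ that dominates $B_i$ is safe.}\tag{$*$}
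\end{equation}
Indeed, such a child dominates $B_1\cup\dots\cup B_i$, and each of its elements has a private neighbor equal to or before $\nxt(S)$.

\begin{lemma}\label{lem:safe}
Every safe partial solution is live.
\end{lemma}

\begin{proof}
Let $S$ be safe and not dominating, with $\nxt(S)\in B_i$.
As $S$ does not dominate $B_i$, it is safe with some $k<i$, so each of its elements has a private neighbor in a block before $B_i$.
By (P1), adding $v_i$ preserves these private neighbors and dominates $B_i$.
So $S\cup\{v_i\}$ is a child of $S$, and it is safe by~\eqref{eq:safe}.
Repeating this step, we reach a dominating set.
\end{proof}

\begin{lemma}\label{lem:dead}
A dead partial solution has at most one child.
\end{lemma}

\begin{proof}
Let $S$ be dead, with $u=\nxt(S)\in B_i$.
By Lemma~\ref{lem:safe}, neither $S$ nor any of its children is safe.
Hence $u$ is not the first vertex of $B_i$, for otherwise $S$ would be safe with $k=i-1$.
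Now let $x\in N(u)$.
The set $S$ dominates the vertices of $B_i$ before $u$, and by (P2), $x$ dominates the others.
By~\eqref{eq:safe}, the set $S\cup\{x\}$ cannot be a child of $S$.
The only possible child is therefore $S\cup\{u\}$.
\end{proof}

We can now answer Question~\ref{qu:berge} and recover the theorem of~\cite{CDG25}.

\begin{theorem}\label{thm:main}
\domenum{} can be solved with polynomial delay and polynomial space on chordal bipartite graphs.
\end{theorem}

\begin{proof}
Run the algorithm of Section~\ref{sec:berge} with the order $\prec$.
Its correctness and its space bound were shown there.

The live nodes form a subtree that contains the root, and whose leaves are the minimal dominating sets.
Its height is at most $n$.
So the traversal makes at most $2n$ moves along its edges before the first output, between two consecutive outputs, and after the last output.
At each live node on the way, it may also explore up to $n$ dead children.
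The children of a dead node are dead, so by Lemma~\ref{lem:dead} each of these explorations follows a path of at most $n$ nodes.
The algorithm thus visits $O(n^3)$ nodes before it produces the next output or stops, and it spends polynomial time on each.
\end{proof}

\section{Discussion}\label{sec:discussion}

The proof uses only (P1) and (P2), and these do not require $G$ to be bipartite.
A vertex is \emph{quasi-simple} if, for any two of its neighbors $u$ and $w$, the sets $N(u)\setminus\{w\}$ and $N(w)\setminus\{u\}$ are comparable by inclusion.
The graphs whose vertices can be numbered so that each $v_i$ is quasi-simple in $G_i$ are the \emph{strongly orderable} graphs of Dragan~\cite{Dra00}.
They include the chordal bipartite and the strongly chordal graphs, and their maximal irredundant sets can be listed with polynomial delay and space~\cite{CCDV26}.
The same holds for their minimal dominating sets.

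\begin{corollary}
\domenum{} can be solved with polynomial delay and polynomial space on strongly orderable graphs.
\end{corollary}

\begin{proof}
A numbering as above restricts to one of each induced subgraph, so we can find one in polynomial time by repeatedly deleting any quasi-simple vertex.
Define the blocks and the order as in Section~\ref{sec:dead}.
Property (P1) again holds by definition.
In the proof of (P2), the inequality $\deg u\leq\deg w$ now gives $N(u)\setminus\{w\}\subseteq N(w)\setminus\{u\}$.
Hence $N(u)\subseteq N[w]$, which is what (P2) asserts.
The rest of the proof is unchanged.
\end{proof}

We have not revisited the total and connected variants, which are also studied in~\cite{CDG25}.
For arbitrary bipartite graphs, polynomial delay remains open~\cite{KKW26}.
Lemma~\ref{lem:safe} holds for every graph and every numbering, but without (P2) our argument gives no bound on the size of the dead subtrees.

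\end{document}
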